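\documentclass[a4paper,12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tb}{\overline{\theta}{}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bigO}{\mathscr{O}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\trs}{\tr_\mathrm{s}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemme}[prop]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of R.R.G. for flat fibrations]{A short proof of the Riemann-Roch-Grothendieck theorem for flat fibrations with complex fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

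\begin{abstract}
Y.~Zhang computed the odd real characteristic classes of the fiberwise Dolbeault cohomology of a flat fibration with compact K\"ahler fibers. We give a short proof of his formula. Once a single odd variable is added, the relevant operator becomes the Bochner-Kodaira Laplacian of a connection on one fiber, and the curvature of this connection is the matrix to which the Todd series must be applied. The classical heat kernel expansion then gives the result. No index theorem and no anomaly formula is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The real Chern classes of a flat vector bundle vanish, but such a bundle has characteristic classes of odd degree. Bismut and Lott \cite{bl} computed them for the fiberwise de Rham cohomology of a smooth fibration. Zhang \cite{z16,z} obtained a Riemann-Roch-Grothendieck (R.R.G.) formula for the fiberwise Dolbeault cohomology of a flat fibration with K\"ahler fibers.

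The Dolbeault case has a difficulty of its own. The natural heat supertrace diverges like $1/t$ as $t\to0$, and the characteristic class sits in the next term of its expansion. This also happens in the anomaly formulas of Bismut-Gillet-Soul\'e \cite{bgs3} and Bismut-K\"ohler \cite{bk}, and Zhang adapts their method.

Here we resolve the difficulty by an explicit factorization, which reduces the theorem to the usual local Riemann-Roch computation on one K\"ahler manifold.

\subsection{Odd characteristic forms}

Let $P_G\to M$ be a flat principal bundle over a smooth manifold. Suppose that the Lie group $G$ acts holomorphically on a compact complex manifold $N$ of dimension $n$, and compatibly on a holomorphic vector bundle $E_0$ over $N$. Put
\[
\mathcal{N}=P_G\times_GN\;,\qquad E=P_G\times_GE_0\;.
\]
Let $q:\mathcal{N}\to M$ be the projection and $q_*$ the integral along the fiber. Locally over $M$ these objects are products, and only the metrics will depend on the point of $M$. We write $d_M$ for the derivative in the directions of $M$.

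Let $F$ be either $E$ or the fiberwise holomorphic tangent bundle $TN$. Let $g^F$ be a Hermitian metric on $F$, with fiberwise Chern connection $\n^F_N=\partial^F_N+\db^F_N$. Let $\epsilon$ be an odd variable with $\epsilon^2=0$, and write $[a+\epsilon b]^\epsilon=b$. Define
\begin{equation}\label{eq-theta}
w^F=\tfrac12(g^F)^{-1}d_Mg^F\;,\quad
A^F=\n^F_N+d_M+w^F\;,\quad
\Theta^F=-A^{F,2}+\epsilon w^F\;.
\end{equation}
Let $\varphi$ multiply forms of degree $k$ by $(2\pi i)^{-k/2}$. With $\Td(a)=\det\frac{a}{1-e^{-a}}$, put
\begin{equation}\label{eq-Q}
Q=\Td(\Theta^{TN})\tr\big[\exp\Theta^E\big]\;,\qquad
\tau=q_*\big[\sqrt{2\pi i}\,\varphi\,[Q]^\epsilon\big]\in\Omega^\mathrm{odd}(M)\;.
\end{equation}
By the Leibniz rule, $\tau$ is the form $q_*\big[\widetilde{\Td}(TN,g^{TN})*\widetilde{\ch}(E,g^E)\big]$ of \cite{z}. It is real, since $A^F$ is unitary and $w^F$ is self-adjoint. It is closed, and its class $q_*\big[\widetilde{\Td}(TN)*\widetilde{\ch}(E)\big]$ does not depend on the metrics (Proposition \ref{prop-closed}).

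\subsection{The R.R.G. theorem}\label{subsec-rrg}

The fiberwise Dolbeault cohomology $H=H^\cdot(N,E)$ is a graded vector bundle over $M$ with a flat connection $\n^H$. For a metric $g^H$ on $H$, define $w^H$ as in \eqref{eq-theta}. With $f(x)=xe^{x^2}$, the Bismut-Lott class $f(H,\n^H)$ is the class of the closed form
\[
f(H,\n^H,g^H)=\sqrt{2\pi i}\,\varphi\trs\big[f(w^H)\big]\;.
\]
This class does not depend on $g^H$ \cite[\S1]{bl}.

\begin{thm}[{Zhang \cite[Theorem 1.2]{z}}]\label{thm-main}
If $N$ admits a K\"ahler metric, then
\[
f(H,\n^H)=q_*\big[\widetilde{\Td}(TN)*\widetilde{\ch}(E)\big]
\quad\text{in }H^\mathrm{odd}(M,\R)\;.
\]
\end{thm}

Here is the method. Using a partition of unity on $M$, choose $g^{TN}$ to be K\"ahler on every fiber. Let $\mathscr{E}$ be the flat bundle over $M$ with fiber $\Omega^{0,\cdot}(N,E)$. Let $g^\mathscr{E}$ be its $L^2$-metric, and let $g^H$ be the metric induced on harmonic forms. Let $\db$ be the fiberwise Dolbeault operator. For $t>0$, define
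\begin{gather*}
V=\db^*-\db\;,\qquad W=\tfrac12(g^\mathscr{E})^{-1}d_Mg^\mathscr{E}\;,\qquad D_t=\sqrt t\,V+W\;,\\
\alpha_t=\sqrt{2\pi i}\,\varphi\trs\big[(\sqrt t\,V+W)e^{D_t^2}\big]\;,\qquad
\gamma_t=\sqrt{2\pi i}\,\varphi\trs\big[(\tfrac12\sqrt t\,V+W)e^{D_t^2}\big]\;.
\end{gather*}
Both forms represent $f(H,\n^H)$. Up to scaling, $\gamma_t$ is the coefficient of $\epsilon$ in $\trs[e^{tL}]$, where
\begin{equation}\label{eq-L}
L=(V+W)^2+\epsilon\big(\tfrac12V+W\big)\;.
\end{equation}
The main step is Proposition \ref{prop-factor}. It exhibits a connection $\tn$ along the fiber such that $L=\sum_l\tn_{\bar l}\tn_l+K$, where the potential $K$ has symbol $\Theta^E$ and the curvature of $\tn$ has symbol $-\Theta^{TN}$. Mehler's formula then gives $\gamma_t\to\tau$ as $t\to0$, and Theorem \ref{thm-main} follows.

We also recover Zhang's refinement at the level of forms. Let $\omega$ be the fiberwise K\"ahler form, with the sign convention $\omega=-i\sum_l e^l\wedge\bar e^l$ in a unitary coframe. All estimates in this paper are uniform on compact subsets of $M$.

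\begin{thm}[{Zhang \cite[Theorem 1.3]{z}}]\label{thm-forms}
We have
\begin{align}
\alpha_t&=f(H,\n^H,g^H)+\bigO(t^{-1/2})&&\text{as }t\to\infty\;,\label{eq-large}\\
\alpha_t&=\tau+\frac1{2t}\,d_Mq_*\Big[\frac{\omega}{2\pi}\,\varphi Q|_{\epsilon=0}\Big]+\bigO(t)&&\text{as }t\to0\;.\label{eq-small}
\end{align}
\end{thm}

Zhang defines $\alpha_t$ with the operator $t\db^*-\db+W$, which is conjugate to $D_t$ and gives the same form. He deduces from these asymptotics the existence of analytic torsion forms. We have nothing to add to that step.

\subsection{Comparison with earlier work}

The only previous proof we know is that of \cite{z}. It starts from Bismut's Levi-Civita superconnection and its Lichnerowicz formula \cite{b}. It extends that formula to three odd variables $da$, $d\bar a$, $\epsilon$ \cite[Lemma 4.9, Proposition 4.11]{z}, and obtains the limit by repeating the argument of \cite[Theorem 3.22]{bk}. To reach \eqref{eq-small}, it also uses the local families index theorem, the expansions of \cite{bgs2}, and a second identity with a fourth odd variable \cite[Lemma 4.10]{z}. None of these is needed below. Apart from Hodge theory and basic spectral theory, our only analytic input is the heat kernel expansion recalled in Theorem \ref{thm-heat}.

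Several ingredients are borrowed. The form $\gamma_t$ is the one computed by Zhang's three-variable supertrace, as the proof of \cite[Lemma 4.9]{z} shows. The arguments of \S\S\ref{subsec-trans}--\ref{subsec-large} are those of Bismut-Lott \cite[\S2]{bl}. Absorbing a first order operator into a connection by means of one odd variable goes back to Bismut-Freed \cite{bf}, and is used in \cite[\S3]{bl}. Lemma \ref{lem-getzler} is Getzler's argument \cite{g}, in the form given in \cite[\S4.3]{bgv}. Liu and Yu \cite{ly} applied that argument to the operator with variables $da$, $d\bar a$ of the anomaly formula.

Our contribution is the factorization in Proposition \ref{prop-factor}, together with the direct arguments in \S\ref{sec-cw} and \S\ref{subsec-const}. The factorization was suggested by Bismut's local index theorem for a Dirac operator perturbed by a closed three-form \cite{b89}, the three-form here being $d(s\omega)$ on $\mathcal{N}\times\R$. That theorem is not used in the proof.

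\medskip

In \S\ref{sec-pre}, we prove the local lemma on a single K\"ahler manifold. In \S\ref{sec-cw}, we compute $\Theta^F$ and check that the class of $\tau$ is well defined. In \S\ref{sec-rrg}, we prove Theorems \ref{thm-main} and \ref{thm-forms}.

\section{Preliminaries}\label{sec-pre}

In this section, $N$ is one compact K\"ahler manifold and $E$ is a Hermitian holomorphic vector bundle over it. Throughout the paper, tensor products and brackets are $\mathbb{Z}_2$-graded, and repeated indices are summed.

\subsection{Clifford variables}

Let $(e_j)$ be a local unitary frame of $TN$, with dual frame $(e^j)$. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in the first variable, and the volume form is $dv=\prod_j(i\,e^j\wedge\bar e^j)$. On $\Lambda^\cdot(\overline{T^*N})\otimes E$, put
\[
\tb^j=\bar e^j\wedge\;,\qquad \theta^j=-i_{\bar e_j}\;,\qquad\text{so that}\qquad
[\theta^j,\tb^k]=-\delta_{jk}\;,\quad[\theta^j,\theta^k]=[\tb^j,\tb^k]=0\;.
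\]
Let $\n$ be the connection on this bundle induced by the Chern connections, and write $\n_j=\n_{e_j}$, $\n_{\bar j}=\n_{\bar e_j}$. We always compute at a point where $\n e_j=0$. In particular, $\n_{\bar l}\n_l$ denotes a trace of the second covariant derivative. Let $R^E$ and $R^{TN}$ be the Chern curvatures, and put $R_{j\bar kl\bar m}=\langle R^{TN}_{j\bar k}e_l,e_m\rangle$. The K\"ahler condition gives
\begin{equation}\label{eq-kahler}
\db=\tb^l\n_{\bar l}\;,\qquad\db^*=\theta^l\n_l\;,\qquad
[\n_j,\n_{\bar k}]=R^E_{j\bar k}-R_{j\bar kl\bar m}\tb^m\theta^l\;,
\end{equation}
and $R_{j\bar kl\bar m}$ is symmetric in $j,l$ and in $k,m$.

Let $U$ be a finite dimensional space of odd variables. Later it will be $T^*_xM\oplus\R\epsilon$. All our operators, and hence their heat kernels, are linear over $\Lambda^\cdot U$. Filter the bundle of algebras
\[
\A=\Lambda^\cdot U\,\widehat\otimes\,\End\big(\Lambda^\cdot(\overline{T^*N})\otimes E\big)
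\]
as follows: $\A_r$ is spanned by the products of an element of $\End(E)$ with at most $r$ factors taken from the $\theta^j$, the $\tb^j$ and $U$. The substitution $\theta^j\mapsto e^j$, $\tb^j\mapsto\bar e^j$ defines symbol maps
\[
\sigma_r:\A_r/\A_{r-1}\xrightarrow{\ \sim\ }\Lambda^r(U\oplus T^*_\C N)\otimes\End(E)\;,
\]
which respect products.

On $\Lambda^\cdot(\overline{T^*N})$, a product of fewer than $2n$ of the $\theta^j$, $\tb^j$ has supertrace zero, while $\prod_j\theta^j\tb^j$ has supertrace $(-1)^n$. So, for a section $a$ of $\A_r$, the component in $\Lambda^dU$ of its integrated supertrace is
\begin{equation}\label{eq-str}
\Big(\int_N\trs[a]\,dv\Big)^{(d)}=
\begin{cases}
0&\text{if }r<2n+d\;,\\
i^{-n}\int_N\tr[\sigma_r(a)]&\text{if }r=2n+d\;.
\end{cases}
\end{equation}

\subsection{Heat kernels}

For $p\in N$, use the normal coordinates $z=z^je_j\mapsto\exp_p(z+\bar z)$, and put $\rho_t=(2\pi t)^{-n}e^{-|z|^2/t}$. The following is the Minakshisundaram-Pleijel expansion \cite[Theorems 2.26, 2.30, 2.48]{bgv}.

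\begin{thm}\label{thm-heat}
Let $L$ be a second order operator on a vector bundle over $N$, whose principal symbol is scalar and equal to that of $\n_{\bar l}\n_l$. Then $e^{tL}$ has a smooth kernel $k_t$ with respect to $dv$, and for small $z$,
\[
k_t(z,p)\sim\rho_t(z)\sum_{r\geqslant0}t^r\Phi_r(z)\quad\text{as }t\to0\;,\qquad\Phi_0(0)=1\;.
\]
The coefficients $\Phi_r$ are smooth, and the right-hand side is a formal solution of $(\partial_t-L)k=0$. At $z=0$, the expansion is uniform in $p$, and may be differentiated with respect to $t$ and to any smooth parameters.
\end{thm}

\begin{lemme}\label{lem-getzler}
Let $\tn=\n+b$, where $b$ is a one-form on $N$ with values in the span of the $\xi\theta^j$ and $\xi\tb^j$, $\xi\in U$. Assume that the curvature $\tR$ of $\tn$ is of type $(1,1)$, with values in $\A_2$, and that
\[
\sigma_2(\tR_{j\bar k})=-\langle\Theta e_j,e_k\rangle
\]
for a section $\Theta$ of $\Lambda^2(U\oplus T^*_\C N)\otimes\End(TN)$. Let $K$ be an even section of $\A_2$. Then the heat coefficients of $L=\tn_{\bar l}\tn_l+K$ satisfy
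\[
\Phi_r(0)\in\A_{2r}\;,\qquad\sum_r\sigma_{2r}\big(\Phi_r(0)\big)=\Td(\Theta)\exp(\sigma_2K)\;.
\]
\end{lemme}

\begin{proof}
The bracket with $b$ removes one $\theta^j$ or $\tb^j$ and adds one factor from $U$. Hence parallel transport for $\tn$ preserves the filtration of $\A$. Trivialize by this transport along the rays from $p$. Then $K$ and $\tR$ take values in the fiber of $\A_2$ at $p$, and so does the connection form
\[
\int_0^1s\,\tR_{sz}(z+\bar z,\cdot)\,ds=\tfrac12\tR_0(z+\bar z,\cdot)+\bigO(|z|^2)\;.
\]

Replace all functions of $z$ by their Taylor series. Assign order $r$ to $\A_r$, order $-1$ to $z^l$ and $\bar z^l$, order $-2$ to $t$, and the opposite orders to the corresponding derivatives. The \emph{leading part} of a series or an operator is obtained by applying the symbol maps to its terms of top order. The covariant derivatives along the coordinate fields have order $1$, with leading parts
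\[
X_l=\frac{\partial}{\partial z^l}+\tfrac12\langle\Theta e_l,z\rangle\;,\qquad
X_{\bar l}=\frac{\partial}{\partial\bar z^l}-\tfrac12\langle\Theta z,e_l\rangle\;.
\]
Here $\Theta$ is evaluated at $p$, and its entries are central and nilpotent. The metric, the complex structure and the Christoffel symbols have scalar coefficients, which are of order at most $0$. Thus $L$ has order $2$, with leading part $L_0=X_{\bar l}X_l+\sigma_2K(p)$.

The series $\Phi=\sum_rt^r\Phi_r$ has constant term $1$, and the filtration of $\A$ is finite. So $\Phi$ has a finite order $r_0\geqslant0$, and a leading part $\Psi\neq0$. Conjugation by $\rho_t$ sends each derivative to a homogeneous operator of the same order. The leading part of the heat equation is therefore $(\partial_t-L_0)(\rho_t\Psi)=0$, that is,
\[
\Big(t\frac{\partial}{\partial t}+z^l\frac{\partial}{\partial z^l}+\bar z^l\frac{\partial}{\partial\bar z^l}\Big)\Psi=tL_0\Psi\;.
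\]
By induction on the power of $t$, a power series solving this equation is determined by its constant term. If $r_0>0$, the constant term of $\Psi$ is $0$, which is impossible. Hence $r_0=0$, and $\Psi$ is the solution with constant term $1$.

This solution is given by Mehler's formula
\[
\rho_t\Psi=(2\pi t)^{-n}\,\Td(t\Theta)\exp\big(-\langle hz,z\rangle+t\sigma_2K(p)\big)\;,\qquad h=\tfrac{\Theta}{2}\coth\tfrac{t\Theta}{2}\;.
\]
Indeed,
\[
X_{\bar l}X_l\,e^{-\langle hz,z\rangle}=\Big(\big\langle(h^2-\tfrac14\Theta^2)z,z\big\rangle-\tr\big[h-\tfrac12\Theta\big]\Big)e^{-\langle hz,z\rangle}\;,
\]
while $\partial_th=\frac14\Theta^2-h^2$ and $\partial_t\log\big(t^{-n}\Td(t\Theta)\big)=-\tr[h-\frac12\Theta]$. Setting $z=0$ gives the lemma.
\end{proof}

\section{The characteristic forms of a flat fibration}\label{sec-cw}

We return to the fibration $q:\mathcal{N}\to M$. In this section the Hermitian metrics are arbitrary, and $R^F$ is the curvature of $\n^F_N$ along the fibers.

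The metric $g^F$ identifies $d_M+2w^F$ with the operator $d_M$ of the antidual of $F$. So $d_M+2w^F$ has square zero and anticommutes with $\partial_N^F$, just as $d_M$ anticommutes with $\db^F_N$. This gives
\[
d_Mw^F=-2(w^F)^2\;,\qquad[d_M,\n^F_N]=-2\partial^F_Nw^F\;.
\]
Expanding $A^{F,2}$ and $[A^F,w^F]$, we find
\begin{equation}\label{eq-curv}
\Theta^F=-R^F+\partial_N^Fw^F-\db_N^Fw^F+(w^F)^2+\epsilon w^F\;,\qquad[A^F,w^F]=\n^F_Nw^F\;.
\end{equation}

The next statement is due to Zhang \cite[Proposition 3.13]{z}.

\begin{prop}\label{prop-closed}
The form $\tau$ is closed, and its class does not depend on $g^{TN}$ and $g^E$.
\end{prop}

\begin{proof}
Let $\nu$ be the derivation that multiplies forms of fiberwise type $(j,k)$ by $j-k$. By the Bianchi identity and \eqref{eq-curv},
\[
[A^F,\Theta^F]=-\epsilon\,\n^F_Nw^F=-\epsilon\,\nu\Theta^F\;.
\]
Hence $dQ=-\epsilon\,\nu Q$. This form has no component of fiberwise type $(n,n)$, so $d_Mq_*[Q]=0$. To compare two choices of metrics, apply this over $M\times\R$ to metrics interpolating between them.
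\end{proof}

\section{The Riemann-Roch-Grothendieck formula}\label{sec-rrg}

From now on $g^{TN}$ is fiberwise K\"ahler, and we use the notation of \S\ref{subsec-rrg}. We first show that $\gamma_t$ represents $f(H,\n^H)$, then factor $L$, and finally let $t\to0$.

\subsection{Transgression}\label{subsec-trans}

Let $N^\Lambda$ be the number operator of $\Lambda^\cdot(\overline{T^*N})$.

\begin{prop}\label{prop-trans}
The form $\alpha_t$ is closed, and
\begin{equation}\label{eq-trans}
t\frac{\partial\alpha_t}{\partial t}=\tfrac12d_M\varphi\trs\big[N^\Lambda f'(D_t)\big]\;,\qquad
\alpha_t-\gamma_t=\tfrac12d_M\varphi\trs\big[N^\Lambda e^{D_t^2}\big]\;.
\end{equation}
\end{prop}

\begin{proof}
Put $C_t=d_M+W+\sqrt t\,(\db+\db^*)$. The superconnection $C_t-D_t=d_M+2\sqrt t\,\db$ has square zero, and so has its adjoint $C_t+D_t$. Hence $[C_t,D_t]=0$. Also $[C_t,N^\Lambda]=\sqrt t\,V$, since $W$ commutes with $N^\Lambda$.

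For a smooth family $T$ of smoothing operators, $d_M\trs[T]=\trs\big[[C_t,T]\big]$. Therefore $\alpha_t$ is closed, and for $\psi(x)=e^{x^2}$ or $\psi=f'$,
\[
d_M\trs\big[N^\Lambda\psi(D_t)\big]=\trs\big[\sqrt t\,V\psi(D_t)\big]\;.
\]
By Duhamel's formula, $t\partial_t\trs[f(D_t)]=\frac12\trs[\sqrt t\,Vf'(D_t)]$. As $d_M\varphi=\sqrt{2\pi i}\,\varphi\,d_M$, both identities follow.
\end{proof}

\subsection{The limit as $t\to\infty$}\label{subsec-large}

\begin{proof}[Proof of \eqref{eq-large}]
Let $P$ be the orthogonal projection onto $\ker V\simeq H$. If $s$ is the harmonic representative of a flat local section of $H$, then $d_Ms$ is $\db$-exact, hence orthogonal to $\ker V$. Differentiating $g^\mathscr{E}(s,s')$ for two such sections gives $PWP=w^H$.

On the $L^2$ space of a fiber, $V$ is skew-adjoint, while $W$ is bounded and raises the degree in $\Lambda^\cdot(T^*M)$. Let $V^{-1}$ be the inverse of $V$ on $(\ker V)^\perp$, extended by zero. Put $m=2n+1$. By Weyl's law, the Schatten norm $\|V^{-1}\|_m$ is finite. It is locally bounded on $M$, because $\dim\ker V$ is constant.

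For $\mathrm{Re}\,\lambda=\pm1$, the resolvent $\mathcal{G}=(\lambda-\sqrt t\,V)^{-1}$ satisfies
\[
\|\mathcal{G}\|\leqslant1\;,\qquad\mathcal{G}-P/\lambda=t^{-1/2}\,V^{-1}(\lambda\mathcal{G}-1)\;.
\]
Inserting this in the finite sum $(\lambda-D_t)^{-1}=\sum_k\mathcal{G}(W\mathcal{G})^k$, we get
\begin{equation}\label{eq-res}
\big\|(\lambda-D_t)^{-1}-P(\lambda-w^H)^{-1}P\big\|_m\leqslant C|\lambda|\,t^{-1/2}\;.
\end{equation}

Write $f(D_t)=(1-D_t)^{-m}\psi(D_t)$, with $\psi(\lambda)=(1-\lambda)^mf(\lambda)$. By \eqref{eq-res} and H\"older's inequality, the first factor is $P(1-w^H)^{-m}P+\bigO(t^{-1/2})$ in trace norm. The second is given by Cauchy's integral along the lines $\mathrm{Re}\,\lambda=\pm1$, on which $\psi$ has Gaussian decay. By \eqref{eq-res}, it is $P\psi(w^H)P+\bigO(t^{-1/2})$ in operator norm. Hence $f(D_t)=Pf(w^H)P+\bigO(t^{-1/2})$ in trace norm.
\end{proof}

\subsection{A Bochner-Kodaira formula}

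Fix $x\in M$, and apply \S\ref{sec-pre} to the fiber over $x$, with $U=T^*_xM\oplus\R\epsilon$. Put $w=w^{TN}$ and $w_{j\bar k}=\langle we_j,e_k\rangle$. The $w_{j\bar k}$ are one-forms on $M$, so they anticommute with each other and with $\epsilon$, $\theta^l$, $\tb^l$. The fiberwise K\"ahler form is closed, hence so is its derivative along $M$. This means that
\begin{equation}\label{eq-codazzi}
\n_lw_{j\bar k}=\n_jw_{l\bar k}\;,\qquad\n_{\bar l}w_{j\bar k}=\n_{\bar k}w_{j\bar l}\;.
\end{equation}
The variation of the metric on $\Lambda^\cdot(\overline{T^*N})$ contributes $w_{j\bar k}\tb^k\theta^j$ to $W$, and that of the volume form contributes $w_{j\bar j}$. Therefore
\begin{equation}\label{eq-VW}
V=\theta^l\n_l-\tb^l\n_{\bar l}\;,\qquad W=w^E+S\;,\qquad S=-w_{j\bar k}\theta^j\tb^k\;.
\end{equation}
Define a connection $\tn=\n+b$ by
\begin{equation}\label{eq-b}
b_l=w_{l\bar k}\tb^k-\tfrac12\epsilon\,\tb^l\;,\qquad
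b_{\bar l}=w_{j\bar l}\theta^j+\tfrac12\epsilon\,\theta^l\;.
\end{equation}

\begin{prop}\label{prop-factor}
The operator \eqref{eq-L} is
\[
L=\tn_{\bar l}\tn_l+K\;,
\]
where $K$ is an even section of $\A_2$ with $\sigma_2K=\Theta^E$. The curvature $\tR$ of $\tn$ is of type $(1,1)$, takes values in $\A_2$, and satisfies
\[
\sigma_2(\tR_{j\bar k})=-\langle\Theta^{TN}e_j,e_k\rangle\;.
\]
\end{prop}

\begin{proof}
\emph{The operator.} By \eqref{eq-kahler},
\[
V^2=-\theta^j\tb^k\n_j\n_{\bar k}-\tb^k\theta^j\n_{\bar k}\n_j
=\n_{\bar l}\n_l-\theta^j\tb^kR^E_{j\bar k}\;,
\]
because $R_{j\bar kl\bar m}\tb^k\tb^m=0$.

Put $a_l=w_{l\bar k}\tb^k$ and $a_{\bar l}=w_{j\bar l}\theta^j$. Then $[\theta^l,S]=a_{\bar l}$ and $[\tb^l,S]=-a_l$. By \eqref{eq-codazzi}, $\theta^l(\n_lS)=0$ and $(\n_{\bar l}S)\tb^l=0$. It follows that
\[
[V,S]=a_{\bar l}\n_l+\n_{\bar l}\circ a_l\;.
\]
Next,
\[
S^2=-w_{j\bar l}w_{l\bar m}\theta^j\tb^m-w_{j\bar k}w_{l\bar m}\theta^j\theta^l\tb^k\tb^m=a_{\bar l}a_l\;,
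\]
since the second sum changes sign when the pairs $(j,k)$ and $(l,m)$ are exchanged. Adding these three identities, we get
\[
(V+S)^2=(\n_{\bar l}+a_{\bar l})(\n_l+a_l)-\theta^j\tb^kR^E_{j\bar k}\;.
\]

Since $\theta^la_l=-a_{\bar l}\tb^l=S$, the terms containing $\epsilon$ in $\tn_{\bar l}\tn_l$ add up to
\[
\tfrac12\epsilon\big(\theta^l\n_l-\tb^l\n_{\bar l}+\theta^la_l-a_{\bar l}\tb^l\big)=\epsilon\big(\tfrac12V+S\big)\;.
\]
This is the reason for the coefficient $\frac12$ in $\gamma_t$. Finally $[S,w^E]=0$, so $L=\tn_{\bar l}\tn_l+K$ with
\[
K=-\theta^j\tb^kR^E_{j\bar k}+\theta^l(\n_lw^E)-\tb^l(\n_{\bar l}w^E)+(w^E)^2+\epsilon w^E\;.
\]
By \eqref{eq-curv}, $\sigma_2K=\Theta^E$.

\emph{The curvature.} The $b_l$ commute with each other, and $\n_jb_l=\n_lb_j$ by \eqref{eq-codazzi}. The same holds for the $b_{\bar l}$. So $\tR$ is of type $(1,1)$, and
\[
\tR_{j\bar k}=[\n_j,\n_{\bar k}]+\n_jb_{\bar k}-\n_{\bar k}b_j+[b_j,b_{\bar k}]\;.
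\]
By \eqref{eq-kahler}, \eqref{eq-codazzi} and \eqref{eq-b}, the four terms lie in $\A_2$, and
\begin{align*}
\sigma_2\big([\n_j,\n_{\bar k}]\big)&=R_{l\bar mj\bar k}\,e^l\wedge\bar e^m=\langle R^{TN}e_j,e_k\rangle\;,\\
\sigma_2(\n_jb_{\bar k})&=(\n_lw_{j\bar k})\wedge e^l=-\langle(\partial^{TN}_Nw)e_j,e_k\rangle\;,\\
\sigma_2(-\n_{\bar k}b_j)&=-(\n_{\bar l}w_{j\bar k})\wedge\bar e^l=\langle(\db^{TN}_Nw)e_j,e_k\rangle\;,\\
[b_j,b_{\bar k}]&=\big(w_{j\bar l}-\tfrac12\epsilon\delta_{jl}\big)\big(w_{l\bar k}+\tfrac12\epsilon\delta_{lk}\big)=-\langle(w^2+\epsilon w)e_j,e_k\rangle\;.
\end{align*}
In the last line we used $\langle w^2e_j,e_k\rangle=w_{l\bar k}w_{j\bar l}=-w_{j\bar l}w_{l\bar k}$. By \eqref{eq-curv}, the sum is $-\langle\Theta^{TN}e_j,e_k\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

A superscript $(k)$ will denote the component of degree $k$ on $M$. For reasons of parity, $\gamma_t^{(k)}=0$ if $k$ is even, so let $k$ be odd. By Duhamel's formula,
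\[
\big[\trs[e^{tL}]\big]^\epsilon=t\trs\big[(\tfrac12V+W)e^{t(V+W)^2}\big]\;.
\]
Replacing $W$ by $\sqrt t\,W$ multiplies the component of degree $k$ by $t^{k/2}$. Hence
\[
\big[\trs[e^{tL}]\big]^{\epsilon,(k)}=t^{(k+1)/2}\trs\big[(\tfrac12\sqrt t\,V+W)e^{D_t^2}\big]^{(k)}\;.
\]

On the other hand, Proposition \ref{prop-factor} allows us to apply Lemma \ref{lem-getzler} to $L$. By \eqref{eq-str} with $d=k+1$, the first heat coefficient that contributes to the left-hand side is $\Phi_r(0)$ with $2r=2n+k+1$, and
\[
\big[\trs[e^{tL}]\big]^{\epsilon,(k)}=t^{(k+1)/2}\Big((2\pi i)^{-n}q_*\big[[Q]^\epsilon\big]^{(k)}+\bigO(t)\Big)\;.
\]
Since $(2\pi i)^{-n}\varphi\,q_*=q_*\varphi$, comparing the last two formulas gives
\begin{equation}\label{eq-gamma}
\gamma_t=\tau+\bigO(t)\qquad\text{as }t\to0\;.
\end{equation}

Let $c$ be a smooth singular cycle in $M$. By Proposition \ref{prop-trans}, $\int_c\gamma_t=\int_c\alpha_t$, and this number does not depend on $t$. By \eqref{eq-gamma} it equals $\int_c\tau$, and by \eqref{eq-large} it equals $\int_cf(H,\n^H,g^H)$. De Rham's theorem completes the proof.\qed

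\subsection{Proof of Theorem \ref{thm-forms}}\label{subsec-const}

Only \eqref{eq-small} remains. We have $N^\Lambda=-\tb^l\theta^l\in\A_2$ and $\sigma_2N^\Lambda=i\omega$. Apply Lemma \ref{lem-getzler} with $\epsilon=0$, and use \eqref{eq-str} and the same rescaling as above. We obtain an expansion in integer powers of $t$,
\[
\varphi\trs\big[N^\Lambda e^{D_t^2}\big]=\frac1t\,q_*\Big[\frac{\omega}{2\pi}\,\varphi Q|_{\epsilon=0}\Big]+c_0+\bigO(t)\;,
\]
with $c_0\in\Omega^\mathrm{even}(M)$. It may be differentiated along $M$. In view of \eqref{eq-trans} and \eqref{eq-gamma}, it suffices to show that the expansion of $\alpha_t-\gamma_t$, or equivalently that of $\trs[\sqrt t\,Ve^{D_t^2}]$, has no constant term.

Let $D=uV+vW$, with $u>0$ and $v\in\R$. For $X,Y\in\{V,W\}$, the derivative of $\trs[Xe^{D^2}]$ when $D$ moves in the direction $Y$ is
\[
\int_0^1\trs\big[Xe^{sD^2}[D,Y]e^{(1-s)D^2}\big]\,ds\;.
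\]
This is symmetric in $X$ and $Y$, because the supertrace of $[D,Xe^{sD^2}Ye^{(1-s)D^2}]$ vanishes. Thus
\[
v\frac{\partial}{\partial v}\trs\big[uVe^{D^2}\big]=u\frac{\partial}{\partial u}\trs\big[vWe^{D^2}\big]\;.
\]
The component of degree $k$ is homogeneous of degree $k$ in $v$. Taking $u=\sqrt t$ and $v=1$, we get
\[
k\trs\big[\sqrt t\,Ve^{D_t^2}\big]^{(k)}=2t\frac{\partial}{\partial t}\trs\big[We^{D_t^2}\big]^{(k)}\;.
\]
By Theorem \ref{thm-heat}, $\trs[We^{D_t^2}]$ has an expansion in powers of $t$ that may be differentiated term by term. So the right-hand side has no constant term. As only odd $k$ occur, this proves \eqref{eq-small}.\qed

\begin{thebibliography}{BGS88b}

\bibitem[BeGV04]{bgv}
N.~Berline, E.~Getzler, and M.~Vergne, \emph{Heat kernels and Dirac operators}, Grundlehren Text Editions, Springer-Verlag, Berlin, 2004.

\bibitem[B86]{b}
J.-M. Bismut, \emph{The Atiyah-Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. \textbf{83} (1986), 91--151.

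\bibitem[B89]{b89}
J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem[BF86]{bf}
J.-M. Bismut and D.~S. Freed, \emph{The analysis of elliptic families. II. Dirac operators, eta invariants, and the holonomy theorem}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem[BGS88a]{bgs2}
J.-M. Bismut, H.~Gillet, and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles. II}, Comm. Math. Phys. \textbf{115} (1988), 79--126.

\bibitem[BGS88b]{bgs3}
J.-M. Bismut, H.~Gillet, and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles. III}, Comm. Math. Phys. \textbf{115} (1988), 301--351.

\bibitem[BK92]{bk}
J.-M. Bismut and K.~K\"ohler, \emph{Higher analytic torsion forms for direct images and anomaly formulas}, J. Algebraic Geom. \textbf{1} (1992), 647--684.

\bibitem[BL95]{bl}
J.-M. Bismut and J.~Lott, \emph{Flat vector bundles, direct images and higher real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

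\bibitem[G86]{g}
E.~Getzler, \emph{A short proof of the local Atiyah-Singer index theorem}, Topology \textbf{25} (1986), 111--117.

\bibitem[LY09]{ly}
B.~Liu and J.~Yu, \emph{On the anomaly formula for the Cappell-Miller holomorphic torsion}, arXiv:0912.1401.

\bibitem[Zh16]{z16}
Y.~Zhang, \emph{A Riemann-Roch-Grothendieck theorem for flat fibrations with complex fibers}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 401--406.

\bibitem[Zh17]{z}
Y.~Zhang, \emph{The direct image of a flat fibration with complex fibers}, arXiv:1702.04428.

\end{thebibliography}

\end{document}
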